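# Counting and classifying the exact solutions of the Gross–Pitaevskii equation with an external source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider travelling waves of the Gross–Pitaevskii equation (GPE) that are phase-locked to an external source and have a meromorphic profile. For an arbitrary meromorphic potential $V$ we prove that either $V''\equiv0$, which is the integrable case, or there are at most 91 such waves. For the potentials $-V_0\,\mathrm{sn}$, $-V_0\,\mathrm{cn}$ and $-V_0\,\mathrm{dn}$ there are at most 28, and all are elliptic. Those with the periods of the potential form four explicit families. For each modulus, no other meromorphic solution exists outside a finite set of parameter values. The classification gives three bounded real families beyond the linear solutions of Raju and Panigrahi (arXiv:0912.0780). We also show that their expression $(A+Bf^2)/(1+Df)$ is a solution only when its denominator cancels.

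## 1. Introduction

An elongated Bose–Einstein condensate fed coherently from a reservoir is modelled by a GPE with a source term [1]. We study it in the form

$$i\psi_t=\Big[-\tfrac12\partial_x^2+V(\xi)+g|\psi|^2\Big]\psi+Ke^{i\chi(\xi)-i\omega t}. \tag{1}$$

Here $\xi=\alpha(x-vt)$, $\chi=v\xi/\alpha$, and $K$ is the source amplitude. The interaction is repulsive for $g=1$ and attractive for $g=-1$. We call a travelling wave *exact* if its profile extends to a meromorphic function on the whole complex $\xi$ plane. This includes all rational expressions in elliptic, trigonometric and hyperbolic functions, of any degree and any periods.

Exact waves are known for an $\mathrm{sn}^2$ potential without a source [2], for a source without a potential [3], and for an $\mathrm{sn}^2$ potential with a source [4]. One can also design a potential to fit a chosen profile [5]. Raju and Panigrahi [6] treated the sn, cn and dn potentials with a linear and a fractional ansatz, and suggested that explicit solutions of Eq. (1) are scarce. An ansatz cannot establish this.

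Methods that find all meromorphic solutions do exist, but they do not apply here. That of Eremenko [7], used also in [8], needs an autonomous equation with finitely many Laurent series at a pole, whereas our series contain a free coefficient. The resonance methods of Wittich [9] and of Halburd and Wang [10] need coefficients that grow more slowly than the solution, whereas an elliptic potential and an elliptic solution grow at the same rate. Gundersen and Laine [11] bounded the number of meromorphic solutions for certain first-order equations.

In this paper we bound the number of exact waves by an absolute constant for every meromorphic potential with $V''\not\equiv0$, with no growth assumption (Theorem 1). To our knowledge, even finiteness was not known. The proof adapts the determinant method of Bombieri and Pila [12] and Heath-Brown [13], with the poles of the potential in the role of primes. We then classify the exact waves in the three potentials of [6] (Theorems 2 and 3).

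## 2. Exact solutions of the GPE in a meromorphic potential with source

For $\psi=\rho(\xi)e^{i\chi-i\omega t}$ with $\rho$ real, Eq. (1) becomes

$$\rho''+\Gamma\rho-\frac{2g}{\alpha^2}\rho^3-\frac{2V}{\alpha^2}\rho-\frac{2K}{\alpha^2}=0,\qquad \Gamma=\frac{v^2+2\omega}{\alpha^2}. \tag{2}$$

With $u=\sqrt g\,\rho/\alpha$, $q=2V/\alpha^2-\Gamma$ and $k=2K\sqrt g/\alpha^3$, this is

$$u''=2u^3+q(\xi)u+k. \tag{3}$$

If $q''\equiv0$, Eq. (3) is either autonomous or the second Painlevé equation, and all its solutions are meromorphic [14]. From now on $q$ is meromorphic with $q''\not\equiv0$, and $k\in\mathbb C$. "Solution" means a solution meromorphic in $\mathbb C$.

We shall show that all solutions satisfy one first-order equation of bounded degree, and then count them by Bézout's theorem.

**Step 1: Laurent series.** Suppose that $q$ has at most a double pole at $\xi_0$, and put $s=\xi-\xi_0$. Then $u$ has at most a simple pole there, since otherwise nothing balances $2u^3$. Writing $su=\sum_{j\ge0}a_js^j$ and $s^2q=\sum_{j\ge0}b_js^j$, we get

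$$(j-1)(j-2)a_j=2\sum_{i_1+i_2+i_3=j}a_{i_1}a_{i_2}a_{i_3}+\sum_{i=0}^jb_ia_{j-i}+k\delta_{j3}. \tag{4}$$

For $j=0$ this reads $a_0(2a_0^2+b_0-2)=0$. For $j\ge1$ it determines $a_j$ from the earlier coefficients, unless

$$(j-1)(j-2)=\kappa,\qquad \kappa=6a_0^2+b_0. \tag{5}$$

We call a set of solutions a *class of index $\mu$* at $\xi_0$ if its members share $a_0,\dots,a_{\mu-1}$ and Eq. (5) has no integer root $j>\mu$. There are three situations.

(i) *$q$ is regular.* The solutions with a pole have $a_0=\pm1$ and form two classes of index 4. The equations $j=1,2$ give $a_1=0$ and $a_2=-a_0b_2/6$. The equation $j=4$ then reduces to $b_4=0$. So at such a pole

$$u=\pm s^{-1}+O(s),\qquad q''(\xi_0)=0. \tag{6}$$

(ii) *$q$ has a simple pole.* The values $a_0=\pm1$ give two classes of index 4, with $a_1=-a_0b_1/6$. If $a_0=0$, the equation $j=2$ forces $a_1=0$. Hence the regular solutions vanish at $\xi_0$ and form one class of index 2.

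(iii) *$q$ has a double pole.* There are at most three values of $a_0$, and $\kappa$ equals $b_0$ or $6-2b_0$.

- If $b_0\ne3$, then $\kappa\ne0$. So Eq. (5) has at most one positive integer root, and that root is at least 3. Each value of $a_0$ therefore gives one class of index at least 2.
- If $b_0=3$ and $a_0=0$, Eq. (5) has no integer root, so there is at most one such solution.
- If $b_0=3$ and $a_0^2=-1/2$, then $\kappa=0$. The equation $j=2$ reads $6a_0a_1^2+b_1a_1+b_2a_0=0$, which leaves at most four classes of index 2 in all.

Thus at any pole of $q$ of order at most two, all solutions but at most one lie in at most four classes of index at least 2.

**Step 2: Growth.** We use the standard Nevanlinna functions $m(r,\cdot)$, $N(r,\cdot)$, $\overline N(r,\cdot)$ and $T(r,\cdot)$ [15]. Let $u_1,\dots,u_n$ be distinct solutions with $n\ge4$, and put $T(r)=\sum_i T(r,u_i)$. The only possible constant solution is $0$, so $T(r)\to\infty$. We write $S(r)$ for any quantity that is $o(T(r))$ outside a set of finite measure.

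The lemma on the logarithmic derivative gives $m(r,\varphi^{(j)}/\varphi)=S(r)$ whenever $\varphi\not\equiv0$ is a rational expression in the $u_i$ and their derivatives. By Eq. (3), this includes $\varphi=q$.

For complex numbers $x_1,\dots,x_4,Q$, define

$$E_i=2x_i^3+Qx_i,\qquad E_{ij}=2(x_i^2+x_ix_j+x_j^2)+Q\quad(i\ne j).$$

Suppose that all of these vanish. The four $x_i$ are then roots of $2x^3+Qx$, so two of them coincide, and $E_{ij}=0$ makes that root multiple. This forces $Q=0$ and all $x_i=0$. By homogeneity and compactness, there is therefore a constant $C$ with

$$M:=\max\big(|x_1|,\dots,|x_4|,|Q|^{1/2}\big)\le C\big(\max|E_{ij}|^{1/2}+\max|E_i|^{1/3}\big).$$

Take any four of the solutions for the $x_i$, and take $Q=q$. Then

$$E_i=u_i''-k,\qquad E_{ij}=\frac{(u_i-u_j)''}{u_i-u_j}.$$

Let $\Theta=1+\max|\varphi''/\varphi|$, where $\varphi$ runs over the nonzero functions among the $u_i$ and $u_i-u_j$. We obtain $M\le C\big(\Theta^{1/2}+(M\Theta+|k|)^{1/3}\big)$, and hence $M\le C'\Theta^{1/2}$.

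It follows that $q$ has at most double poles, so Step 1 applies at every point. It also follows that

$$m(r,q)+m(r,u_i)+m(r,u_i')=S(r). \tag{7}$$

Put $\ell=3$ if all poles of $q$ are simple, and $\ell=4$ otherwise. The first main theorem gives

$$N(r,1/q'')\le \ell\,\overline N(r,q)+S(r). \tag{8}$$

By Eqs. (6)–(8), $T(r,u_i)\le(\ell+1)\overline N(r,q)+S(r)$ for each $i$. Consequently

$$\overline N(r,q)\ \text{is not}\ S(r). \tag{9}$$

In particular, an entire $q$ admits at most three solutions.

**Step 3: A determinant.** Give the monomial $X^iY^j$ the weight $i+2j$. There are $\lfloor w/2\rfloor+1$ monomials of weight $w$. Let $n_d$ be the number of monomials of weight at most $d$, and let $w_d$ be the sum of their weights. We use

$$(d,n_d,w_d)=(13,56,476)\ \text{ if }\ell=4,\qquad (d,n_d,w_d)=(7,20,90)\ \text{ if }\ell=3.$$

To a solution $u$ attach the row $\mathbf r(u)=\big(u^i(u')^j\big)_{i+2j\le d}$. Let $\Delta$ be the determinant of the rows of $n_d$ distinct solutions. We claim that $\Delta\equiv0$.

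Consider a class of index $\mu$, and put $h=a_\mu$. By induction in Eq. (4), each $a_j$ is a polynomial in $h$ of degree at most $j/\mu$, and this polynomial is the same for all members of the class. Multiply each column of weight $w$ by $s^w$. The rows of the class then take the form

$$\sum_{p\ge0}h^ps^{\mu p}\,\mathbf r_p(s),$$

where the $\mathbf r_p$ are vectors of formal power series independent of $h$. In the exterior product of $n$ such rows, only terms with distinct values of $p$ survive. Hence

$$\text{every $n\times n$ minor of these $n$ rescaled rows is divisible by } s^{\mu n(n-1)/2}. \tag{10}$$

We now apply the Laplace expansion to $\Delta$, grouping the rows by class.

*At a pole of $q$, for $\ell=4$.* At least 55 rows lie in at most four classes of index at least 2. By convexity, the bound from (10) is smallest for class sizes $14,14,14,13$. Thus

$$\operatorname{ord}\Delta\ge3\cdot14\cdot13+13\cdot12-476=226.$$

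*At a pole of $q$, for $\ell=3$.* The 20 rows lie in classes of indices $4,4,2$. The bound is smallest for sizes $5,5,10$. Thus

$$\operatorname{ord}\Delta\ge40+40+90-90=80.$$

*At a regular point of $q$.* By Eq. (6), $\Delta$ is holomorphic unless $q''$ vanishes there. If it does, the rows with a pole lie in two classes of index 4. By (10), a minor of $n$ original rows from one class has a pole of order at most $dn-2n(n-1)$. The maximum over integers $n$ is 28 for $d=13$ and 10 for $d=7$. So $\Delta$ has a pole of order at most 56 or 20, respectively.

Suppose that $\Delta\not\equiv0$. By Eq. (7), $m(r,\Delta)=S(r)$, so $N(r,1/\Delta)\le N(r,\Delta)+S(r)$. With Eq. (8), this gives in the two cases

$$226\,\overline N(r,q)\le224\,\overline N(r,q)+S(r),\qquad 80\,\overline N(r,q)\le60\,\overline N(r,q)+S(r).$$

Each inequality contradicts (9), and the claim follows.

Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C$. The rows of all the solutions span a proper subspace of $\mathcal M^{n_d}$. (This is trivial if there are fewer than $n_d$ solutions.) Hence there is a nonzero $F\in\mathcal M[X,Y]$ of weight at most $d$ such that $F(u,u')=0$ for *every* solution.

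**Step 4: No invariant curve.** Define

$$\mathcal D=\partial_\xi+Y\partial_X+(2X^3+qX+k)\partial_Y.$$

Let $G\in\mathcal M[X,Y]$ be irreducible and involve $Y$. We show that $G$ does not divide $\mathcal DG$. Statements of this kind are familiar from the irreducibility theory of the Painlevé equations [16].

Suppose that it does. Let $Y=\Phi$ be a root of $G$ in the field of Puiseux series in $1/X$ over the algebraic closure $\overline{\mathcal M}$, to which $\partial_\xi$ extends uniquely. We have $G_Y(X,\Phi)\ne0$. Differentiating $G(X,\Phi)=0$ and using $(\mathcal DG)(X,\Phi)=0$ gives

$$\Phi_\xi+\Phi\Phi_X=2X^3+qX+k.$$

The leading term of $\Phi$ must be $\epsilon X^2$ with $\epsilon=\pm1$. Write $\Phi=\Phi_0+\Omega$, where

$$\Phi_0=\epsilon\Big(X^2+\frac q2+\frac{k-\epsilon q'/2}{X}\Big).$$

Then

$$\Omega_\xi+\big(\Phi_0\Omega+\tfrac12\Omega^2\big)_X=\frac{q''}{2X}+O(X^{-2}). \tag{11}$$

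Let $p<2$ be the leading exponent of $\Omega$. If $p>-2$, the left side has leading exponent $p+1>-1$, which is impossible. If $p\le-2$ or $\Omega=0$, the left side has no $X^{-1}$ term, because an $X$-derivative never has one. This contradicts $q''\not\equiv0$.

**Step 5: Counting.** Let $G$ be an irreducible factor of $F$, of weight $d'$. If $G$ does not involve $Y$, at most $d'$ solutions satisfy $G=0$.

Otherwise, a solution with $G(u,u')=0$ also satisfies $(\mathcal DG)(u,u')=0$. The polynomial $\mathcal DG$ has weight at most $d'+1$ and is coprime to $G$ by Step 4. So the two have finitely many common zeros in $\overline{\mathcal M}^{\,2}$.

Substitute $Y=Z^2+y_0$, where the constant $y_0$ is not the $Y$-coordinate of any common zero. This doubles the number of common zeros and produces polynomials of degrees at most $d'$ and $d'+1$. By Bézout's theorem, at most $d'(d'+1)/2$ solutions satisfy $G=0$.

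The weights of the factors of $F$ add up to at most $d$. The total number of solutions is therefore at most $d(d+1)/2$, and we have proved the following.

**Theorem 1.** *Let $q$ be meromorphic in $\mathbb C$ with $q''\not\equiv0$, and let $k\in\mathbb C$. Then Eq. (3) has at most 91 meromorphic solutions. It has at most 28 if all poles of $q$ are simple, and at most 3 if $q$ is entire.*

Translation by a period of $q$ permutes the solutions. Hence, *if $q$ is a nonconstant elliptic function, every meromorphic solution is elliptic.* Its periods include a sublattice of index at most 91 in the period lattice of $q$, or at most 28 if the poles of $q$ are simple.

The constant 91 cannot be replaced by a number below 7. Indeed, take $q=3\wp$ and $k=0$. For each of the three half-periods $\omega_j$, the meromorphic function $\phi_j=\sqrt{\wp-\wp(\omega_j)}$ satisfies $\phi_j''=(2\wp+\wp(\omega_j))\phi_j$. So $0$ and $\pm i\phi_j/\sqrt2$ are seven solutions.

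## 3. Rational solutions

We now take $V=-V_0J(\xi,m)$, where $J$ is sn, cn or dn, $0<m<1$ and $KV_0\ne0$. A suitable multiple $f$ of $J$ satisfies

$$f'^2=(f^2-e^2)^2+\sigma^2,\qquad f''=2f(f^2-e^2). \tag{12}$$

With $\tau^2=e^4+\sigma^2$, the constants are as follows.

| $f$ | $e^2$ | $\sigma^2$ | $\tau^2$ |
|---|---|---|---|
| $\sqrt m\,\mathrm{sn}$ | $(1+m)/2$ | $-(1-m)^2/4$ | $m$ |
| $i\sqrt m\,\mathrm{cn}$ | $1/2-m$ | $-1/4$ | $-m(1-m)$ |
| $i\,\mathrm{dn}$ | $m/2-1$ | $-m^2/4$ | $1-m$ |

Write $q=\gamma+\lambda f$, where $\gamma=-\Gamma$, and put $c=-\lambda/6\ne0$. For the classification we allow complex $\gamma,\lambda,k$.

The function $f$ has two poles per period cell, at which $f=\theta/s+O(s)$ with $\theta=\pm1$. Step 1 gives two facts about any solution $u$.

**(A)** At each pole of $f$, $u=\epsilon(f+c)+O(s)$ for some $\epsilon\in\{0,\pm1\}$.

**(B)** Every other pole of $u$ lies where $f\in\{0,\pm e\}$. It has residue $\pm1$ and zero constant term.

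**Consistency conditions.** Suppose that $u$ has the periods of $f$. Put $(e_0,\sigma_0)=(0,\tau)$ and $(e_\pm,\sigma_\pm)=(\pm e,\sigma)$. If $e=0$, keep only the index $0$.

At the two points where $f=e_j$ we have $f'=\pm\sigma_j\ne0$ and $f''=0$. Hence at these points

$$\frac{\delta_j\sigma_j+\nu_jf'}{f-e_j}=\frac{\nu_j\pm\delta_j}{s}+O(s).$$

Choose $\delta_j,\nu_j$ to match the residues of $u$, so that $\nu_j\pm\delta_j\in\{0,\pm1\}$. Subtracting these terms from $u$ leaves an elliptic function with at most simple poles at the poles of $f$, which must be of the form $\delta f+C$.

Put $\nu=\sum_j\nu_j$. At a pole of $f$ we have $f'=-\theta f^2+O(1)$, so

$$u=(\delta-\theta\nu)f+C-\theta\sum_j\nu_je_j+O(s).$$

By (A), $C=\delta c$ and $\sum_j\nu_je_j=\nu c$. The residues of $u^2$ add up to $-8c\delta\nu$, which must vanish. Therefore $u=U(f)+f'W(f)$ with

$$U=\delta(f+c)+\sum_j\frac{R_j}{f-e_j},\qquad W=\sum_j\frac{\nu_j}{f-e_j},\qquad R_j=\delta_j\sigma_j, \tag{13}$$

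$$\delta,\nu\in\{0,\pm1\},\qquad \delta\nu=0,\qquad \sum_j\nu_je_j=\nu c. \tag{14}$$

If $e=0$, Eq. (14) gives $W=0$, and (B) gives $\delta R_0=0$. Then $u=\pm(f+c)$ or $u=\pm\tau/f$.

Now let $e\ne0$. Let $U_j$ and $W_j$ be the values of $U$ and $W$ at $e_j$ after the $j$th fraction is removed:

$$U_0=\delta c-\frac{R_+-R_-}{e},\qquad U_\pm=\delta(c\pm e)\pm\frac{2R_0+R_\mp}{2e},$$

$$W_0=-\frac{\nu_+-\nu_-}{e},\qquad W_\pm=\pm\frac{2\nu_0+\nu_\mp}{2e}.$$

The constant terms of $u$ at the two points where $f=e_j$ are $U_j\pm\sigma_jW_j$. When both points are poles, (B) makes both terms vanish. That is,

$$U_j=W_j=0\quad\text{if } |\nu_j|=1,\ \text{ or if }\ \nu_j=0\ \text{and}\ R_j\ne0. \tag{15}$$

We also use two symmetries. Reflection in a critical point of $f$ shows that $\tilde u=U-f'W$ is a solution. Reflection in a zero of $f$ sends $(f,f')$ to $(-f,f')$. Comparing Eq. (3) with its reflection, we find that

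$$\text{if $U$ and $W$ are both odd, then } \lambda fu+k=0. \tag{16}$$

**The part $W$ vanishes.** Suppose first that $\nu=0$ and $W\ne0$. By Eq. (14), $\nu_+=\nu_-=-\nu_0/2$, so $|\nu_0|=1$ and $W$ is a multiple of $1/[f(f^2-e^2)]$. Then $u-\tilde u$ has simple zeros at the poles of $f$. Two solutions in a class of index 4 differ by $O(s^3)$, so $\delta=0$. Now $U_0=0$ gives $R_+=R_-$. Both $U$ and $W$ are odd, and (16) contradicts $W\ne0$.

Suppose next that $\nu=\pm1$. Then $\delta=0$ and $\nu_+\ne\nu_-$. Thus $W_0\ne0$, and so $|\nu_0|\le1/2$. Up to the sign of $e$, there are two possibilities.

- $|\nu_+|=1$. Then $R_+=0$, and $W_+=0$ gives $\nu_-=-2\nu_0$. If $\nu_0\ne0$, then $|\nu_-|=1$, and $W_-=0$ gives $\nu_+=\nu_-$, which is excluded. So $\nu_0=\nu_-=0$. Since $W_0$ and $W_-$ are nonzero, (15) gives $U=0$. Then $u$ and $-u$ both solve Eq. (3), contradicting $k\ne0$.
- $\nu_0=\nu_+=\nu/2$ and $\nu_-=0$. Then $W_-\ne0$, so $R_-=0$. There is one pole where $f=e$, and its constant term is $(\pm\tau\pm\sigma)/(2e)$. This is nonzero because $\tau^2-\sigma^2=e^4$, contradicting (B).

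**The part $U$.** We now have $W=0$, and $U_j=0$ whenever $R_j\ne0$.

- If $R_+=R_-=0$, then $\delta R_0=0$. So $u=\pm(f+c)$ or $u=\pm\tau/f$.
- If exactly one of $R_\pm$ is nonzero, choose the sign of $e$ so that it is $R_+$. If $R_0\ne0$, then $U_0=U_+=0$ gives $\delta\ne0$ and $R_0=-\delta e^2-R_+$. Squaring gives $\delta e^2R_+=0$, which is impossible. So $R_0=0$ and $\delta(c+e)=0$.
- If both are nonzero, then $U_++U_-=0$ gives $4\delta ce=R_+-R_-$. For $R_+=R_-$ we get $\delta=0$, so $U$ is odd, and (16) gives a contradiction. For $R_+=-R_-$ we get $\delta\ne0$ and $U_0\ne0$, hence $R_0=0$. Then $U_+-U_-=2\delta e\ne0$, again a contradiction.

Four forms survive. To insert them in Eq. (3), put $y=f-e$ and $z=\sigma/y$. Equation (12) gives

$$\Big(\frac\tau f\Big)''=2\Big(\frac\tau f\Big)^3-2e^2\frac\tau f,\qquad y''=2y^3+6ey^2+4e^2y,\qquad z''=2z^3+4e^2z+2e\sigma.$$

Comparing coefficients yields the following result.

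**Theorem 2.** *Let $0<m<1$ and $\lambda k\ne0$. Up to $(u,k)\mapsto(-u,-k)$ and the signs of $e,\sigma,\tau$, the meromorphic solutions of Eq. (3) with the periods of $f$ are exactly these:*

| | $u$ | conditions |
|---|---|---|
| (a) | $f+c$ | $\gamma=-2e^2,\quad k=2c(e^2-c^2)$ |
| (b) | $\tau/f$ | $\gamma=-2e^2,\quad k=-\lambda\tau$ |
| (c) | $\sigma/(f-e)$ | $\gamma=4e^2-\lambda e,\quad k=(2e-\lambda)\sigma$ |
| (d) | $f-e+\sigma/(f-e)$ | $\lambda=6e,\quad\gamma=-2e^2-6\sigma,\quad k=-4e\sigma$ |

This settles every ansatz rational in $J$ and $J'$, whatever its degree.

**Solutions with other periods.** Let $u$ be a solution outside this list. By Theorem 1, it is periodic under a sublattice of index at most 28 in the period lattice of $f$. By (A) and (B), its poles in a cell of that sublattice lie among at most $8\cdot28$ points. These points do not depend on $(\gamma,\lambda,k)$, and each residue is $0$ or $\pm1$. So the number of possible sublattices and residue patterns is bounded by an absolute constant.

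Let $u_1,u_2$ be two such solutions with the same sublattice and pattern, for parameters $(\gamma_i,\lambda_i,k_i)$. Their difference is an entire elliptic function, hence a constant $C$.

Suppose that $C\ne0$. Then (B) excludes poles away from those of $f$, and (A) gives $C=\epsilon(c_1-c_2)$ at every pole of $f$. So $\epsilon$ is the same at all these poles and $u_1=\epsilon(f+c_1)$, contrary to assumption.

Hence $C=0$, and subtracting the two equations gives

$$[\gamma_1-\gamma_2+(\lambda_1-\lambda_2)f]\,u_1=k_2-k_1.$$

Since $u_1$ is not rational in $f$, the two parameter triples coincide. Each pattern thus occurs for at most one triple, which proves the following.

**Theorem 3.** *Fix $0<m<1$ and one of the three potentials. For all but finitely many triples $(\gamma,\lambda,k)$ with $\lambda k\ne0$, every meromorphic solution of Eq. (3) is among (a)–(d). The number of exceptional triples is bounded by an absolute constant.*

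**The fractional transform of [6].** Consider $\rho=(A+BJ^2)/(1+DJ)$ with $BD\ne0$, and suppose that the denominator does not cancel. Then

$$u=\beta(f+f_0)+\frac{R}{f-f_0},\qquad \beta f_0R\ne0.$$

If $u$ were a solution, its poles at $f=f_0$ would be simple, and Eq. (6) would give $f''=0$ there. The constant term at such a pole would then be $2\beta f_0\ne0$, contradicting Eq. (6).

So the fractional expressions of [6] solve Eq. (2) only if $AD^2+B=0$, in which case they are linear in $J$. This holds for all parameter values with $V_0\ne0$, including any exceptional ones.

**Bounded real waves.** We return to real parameters and real $\rho$. Family (a) is the linear solution $\rho=A+BJ$ of [6]. It requires the source strength $K=A(\alpha^2\Gamma/2-gA^2)$. Family (d) does not occur, because its $\gamma$ is not real. Families (b) and (c) give the following waves, up to $(\rho,K)\mapsto(-\rho,-K)$.

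*Case (I): $V=-V_0\,\mathrm{sn}(\xi,m)$.* Family (b) has real poles. Family (c) is bounded, since $e^2>m$. With $g=-1$ and $e=\pm\sqrt{(1+m)/2}$, it is

$$\rho=\frac{\alpha(1-m)}{2(\sqrt m\,\mathrm{sn}\,\xi-e)},\qquad \Gamma=-2(1+m)-\frac{2eV_0}{\alpha^2\sqrt m},\qquad K=\frac{\alpha(1-m)}2\Big(e\alpha^2+\frac{V_0}{\sqrt m}\Big). \tag{17}$$

*Case (II): $V=-V_0\,\mathrm{cn}(\xi,m)$.* Family (b) has real poles. Family (c) has real poles for $m\ge1/2$ and non-real $\gamma$ for $m<1/2$. Only the linear solution remains.

*Case (III): $V=-V_0\,\mathrm{dn}(\xi,m)$.* Family (b) gives, with $g=-1$,

$$\rho=\frac{\alpha\sqrt{1-m}}{\mathrm{dn}\,\xi},\qquad\Gamma=m-2,\qquad K=\alpha V_0\sqrt{1-m}. \tag{18}$$

Family (c) is bounded for one sign of $e$. With $g=1$ and $b=\sqrt{1-m/2}$, it is

$$\rho=\frac{\alpha m}{2(\mathrm{dn}\,\xi+b)},\qquad\Gamma=4-2m+\frac{2bV_0}{\alpha^2},\qquad K=\frac{\alpha m}2\,(b\alpha^2+V_0). \tag{19}$$

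Thus the sn potential also supports exact waves for attractive interactions, and the dn potential for repulsive ones, at every depth $V_0$.

The profiles (17)–(19) are themselves elliptic waves of the equation without a potential (compare [3]). They persist because $V\rho$ is an affine function of $\rho$, a property shared by the $\mathrm{sn}^2$ solutions of [4].

### 3.1. Trigonometric solutions

For the lattice $V=-V_0\sin\xi$ with $KV_0\ne0$, no meromorphic solution is regular on the real axis. The same holds for the cosine lattice by translation.

Indeed, all zeros of $q''$ are real, so such a solution is entire by Eq. (6). By Theorem 1, some multiple of $2\pi$ is a period. The identity $2u^2=u''/u-q-k/u$ gives $T(r,u)=O(r)$. Hence $u$ is a finite sum of exponentials $e^{ip\xi}$ with rational frequencies $p$.

Balancing the highest frequencies in Eq. (3) shows that the largest $p$ is $1/2$ or $-1$. Likewise the smallest is $-1/2$ or $1$. The extreme frequencies are therefore $\pm1/2$.

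Let $a$ be the coefficient of $e^{i\xi/2}$, and let $a'$ be that of the next frequency $p'$. The coefficient of $e^{i\xi}$ in $q$ is $-2a^2$. If $p'>-1/2$, then $2u^3+qu$ contains the term $4a^2a'e^{i(p'+1)\xi}$, which nothing cancels. So only the frequencies $\pm1/2$ occur. Then $u(\xi+2\pi)=-u(\xi)$, which forces $k=0$.

### 3.2. Solitonlike solutions

At $m=1$ the potentials become $-V_0\tanh\xi$ and $-V_0\,\mathrm{sech}\,\xi$. Their poles are simple, so Theorem 1 allows at most 28 exact waves.

The argument against the fractional transform still applies whenever $f$ takes the value $f_0$. The only remaining case is $f=\tanh\xi$ with $f_0=\pm1$. There $u$ grows exponentially at one end, and nothing balances $2u^3$.

The limit of Eq. (19) is a nodeless dark soliton in the potential $-V_0\,\mathrm{sech}\,\xi$. It exists for $g=1$ and every $V_0$:

$$\rho=\frac{\alpha\cosh\xi}{2+\sqrt2\cosh\xi},\qquad\Gamma=2+\frac{\sqrt2\,V_0}{\alpha^2},\qquad K=\frac\alpha2\Big(\frac{\alpha^2}{\sqrt2}+V_0\Big). \tag{20}$$

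## 4. Conclusions

For a meromorphic potential, the profile equation of the driven GPE either is integrable or has at most 91 meromorphic solutions. For a nonconstant elliptic potential, all these solutions are elliptic. For the sn, cn and dn potentials, the four families of Theorem 2 contain every solution with the periods of the potential. Outside a finite set of parameters for each modulus, they contain every meromorphic solution.

We have not shown that this finite set is empty, and the best constant in Theorem 1 is known only to lie between 7 and 91. Waves that are not phase-locked to the source, and the stability of the waves (17)–(20), are not treated here.
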